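\documentclass[leqno,12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\MReal}{M_\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pro}[2]{\langle{#1},{#2}\rangle}
\newcommand{\abs}[1]{\left\vert{#1}\right\vert}

\begin{document}
\title[Fractional parts and the number $12$]{Fractional parts and the number $12$\\for reflexive polygons of higher index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kasprzyk and Nill proved that an $l$-reflexive polygon and its dual have twelve boundary lattice points between them, and extended this to $l$-reflexive loops. We give a short proof of both statements which uses no induction and does not assume the case $l=1$. A certain quadratic expression in fractional parts is shown to be integer-valued and continuous, hence constant. Evaluating it at three half-lattice points gives the theorem.
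\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Notation}
Let $N=\Z^2$, let $M$ be the dual lattice, and put $\MReal:=M\otimes\R$. Determinants in $N$ and $M$ refer to the standard basis and its dual. The map
$$\rho\colon N\to M,\qquad \rho(y):=\det(\,\cdot\,,y),$$
is an isomorphism which preserves determinants. A non-zero lattice vector is \emph{primitive} if it is not a proper multiple of another one. The fractional part of $s\in\R$ is $\{s\}:=s-\lfloor s\rfloor$.

\subsection{The ``number $12$''}
Fix a positive integer $l$. A convex lattice polygon $P$ with the origin in its interior is \emph{$l$-reflexive} if its vertices are primitive and each edge $E$ lies on a line $\pro{u_E}{\cdot}=l$ with $u_E\in M$ primitive. The $u_E$ are then the vertices of $lP^*$, the $l$-th dilate of the polar polygon. The following is due to Kasprzyk and Nill.

\begin{thm}[{\cite[Theorem~1.6]{KN12}}]\label{thm:polygon}
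Every $l$-reflexive polygon $P$ satisfies
$$\abs{\partial P\cap N}+\abs{\partial(lP^*)\cap M}=12.$$
\end{thm}

They also treat $l$-reflexive loops, which need be neither convex nor simple. Such a loop has a signed length $b(P)$ and a winding number $w(P)$; the definitions are in Subsection~\ref{sec:loops}.

\begin{thm}[{\cite[Corollary~2.7]{KN12}}]\label{thm:loop}
Every $l$-reflexive loop $P$ satisfies
$$b(P)+b(lP^*)=12\,w(P).$$
\end{thm}

We prove Theorem~\ref{thm:loop} from the definitions. It contains Theorem~\ref{thm:polygon} as a special case.

\subsection{Earlier proofs}
The argument in~\cite{KN12} has two parts. Divisibility properties of the pairing between $\partial P$ and $\partial(lP^*)$ are established by induction along the boundary, and these allow a change of lattice to index one. The theorem for index one is then quoted. A second proof of Theorem~\ref{thm:polygon}, by toric geometry, was given by Dais~\cite{Dai19}.

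For $l=1$ there are proofs by classification, by Noether's formula, by modular forms and by relations in $SL_2(\Z)$; see~\cite{Ful93,PRV00,HS02}. The shortest elementary proofs known to us modify the polygon step by step until a base case is reached. For polygons this is done by Cencelj, Repov\v{s} and Skopenkov~\cite{CRS05} and by Burns and O'Keeffe~\cite{BOK06}. For loops, Higashitani and Masuda~\cite{HM17} and \v{Z}ivaljevi\'c~\cite{Ziv13} use induction on the number of points, distinguishing cases at a longest vector.

Here both parts are replaced. The change of lattice, which is the idea of~\cite{KN12}, follows from one local relation (Lemma~\ref{lem:local}). For $l=1$ that relation and the resulting formula for the dual length are standard~\cite{PRV00,HM17}. The number $12$ then comes from a single identity (Proposition~\ref{prop:identity}), with no modification of the loop and no base cases. We have not found this use of the identity in the literature. Its relatives in the theory of Dedekind sums and in toric geometry are described in Subsection~\ref{sec:related}.

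\subsection{Organisation of the paper}
The whole proof occupies Subsections~\ref{sec:loops}--\ref{sec:identity}. In Subsection~\ref{sec:applications} we recover the results of~\cite{KN12} on the boundary lattice and on even index. Section~\ref{sec:examples} contains examples and remarks.

\section{Loops and fractional parts}

\subsection{$l$-reflexive loops}\label{sec:loops}
\begin{definition}[{\cite[Definition~2.1]{KN12}}]
An \emph{$l$-reflexive loop} $P$ is a closed polygonal path through points $x_1,\ldots,x_t\in N$, indexed modulo $t$, such that for every $i$:
\begin{enumerate}
\item $x_{i+1}-x_i$ is primitive;
\item $\det(x_i,x_{i+1})=\eps_il$ with $\eps_i=\pm1$;
\item $x_i$ is primitive if it is a \emph{vertex}, that is, if it does not lie on the segment from $x_{i-1}$ to $x_{i+1}$.
\end{enumerate}
Its \emph{length} is $b(P):=\sum_i\eps_i$, and $w(P)$ is its winding number about the origin.
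\end{definition}

The primitive vectors $d_i:=\eps_i(x_{i+1}-x_i)$ satisfy
\begin{equation}\label{eq:height}
\det(x_i,d_i)=\det(x_{i+1},d_i)=l,
\end{equation}
so $\rho(d_i)$ is the primitive outer normal of the $i$-th segment. The \emph{dual loop} $lP^*$ joins $\rho(d_1),\ldots,\rho(d_t)$ cyclically by segments. Its length is again the sum of $\det/l$ over consecutive lattice points. The determinant is additive when a segment is subdivided, so
\begin{equation}\label{eq:dual}
b(lP^*)=\frac1l\sum_i\det(d_{i-1},d_i).
\end{equation}

An $l$-reflexive polygon, traversed anticlockwise, is a loop with $w(P)=1$, and the dual loop runs anticlockwise around the polygon $lP^*$. The edges of $lP^*$ lie on the lines $\pro{\cdot}{v}=l$, where $v$ is a (primitive) vertex of $P$. On both polygons, therefore, consecutive boundary lattice points have determinant $l$, and $b$ counts the boundary lattice points. Thus Theorem~\ref{thm:loop} implies Theorem~\ref{thm:polygon}.

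\subsection{The local relation}
From now on $P$ is an $l$-reflexive loop.

\begin{lemma}\label{lem:local}
There are integers $c_i$, vanishing unless $x_i$ is a vertex, such that
\begin{equation}\label{eq:local}
d_{i-1}-d_i=c_ix_i.
\end{equation}
Moreover $b(lP^*)=\sum_ic_i$, and the lattice $\Lambda:=\Z x_i+\Z x_{i+1}$ does not depend on $i$.
\end{lemma}

\begin{proof}
If $x_i$ is not a vertex, then the primitive vectors $x_i-x_{i-1}$ and $x_{i+1}-x_i$ are equal, so $\eps_{i-1}=\eps_i$ and $d_{i-1}=d_i$. If $x_i$ is a vertex, then it is primitive, and $\det(x_i,d_{i-1}-d_i)=0$ by~\eqref{eq:height}. This proves~\eqref{eq:local}. Hence $\det(d_{i-1},d_i)=c_il$, and~\eqref{eq:dual} gives the dual length. Finally, \eqref{eq:local} can be rewritten as
\begin{equation}\label{eq:recurrence}
\eps_{i-1}x_{i-1}+\eps_ix_{i+1}=(\eps_{i-1}+\eps_i-c_i)\,x_i,
\end{equation}
so $x_{i-1},x_i$ and $x_i,x_{i+1}$ generate the same lattice.
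\end{proof}

\subsection{The identity}\label{sec:identity}
Let $\Lambda^*\subset\MReal$ be the lattice of linear forms that are integral on $\Lambda$.

\begin{prop}\label{prop:identity}
Let $u\in\MReal\setminus\Lambda^*$ and put $r_i:=\{\pro{u}{x_i}\}$. Then
\begin{equation}\label{eq:identity}
\sum_i\eps_i(r_{i+1}-r_i)^2+\sum_ic_i\,r_i(1-r_i)=2\,w(P).
\end{equation}
\end{prop}

\begin{proof}
Write $\xi_i:=\pro{u}{x_i}$, and for $y\in\R^t$ set
$$F(y):=\sum_i\Bigl(\eps_i(y_{i+1}-y_i)^2+c_i\,y_i(1-y_i)\Bigr).$$
The left-hand side of~\eqref{eq:identity} is $f(u):=F(r)$.

\emph{The function $f$ is integer-valued.} Put $\delta_i:=\pro{u}{d_i}$. Then $\eps_i(\xi_{i+1}-\xi_i)=\delta_i$, and $c_i\xi_i=\delta_{i-1}-\delta_i$ by~\eqref{eq:local}. So the derivative of $F$ in the direction $\xi$, at any point $y$, is
\begin{multline*}
\sum_i\Bigl(2\delta_i(y_{i+1}-y_i)+(\delta_{i-1}-\delta_i)(1-2y_i)\Bigr)\\
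=\sum_i\Bigl(\delta_{i-1}(1-2y_i)-\delta_i(1-2y_{i+1})\Bigr)=0.
\end{multline*}
Hence
\begin{equation}\label{eq:floor}
f(u)=F(r-\xi)=F(-\lfloor\xi_1\rfloor,\ldots,-\lfloor\xi_t\rfloor)\in\Z.
\end{equation}

\emph{The function $f$ is continuous on $\MReal\setminus\Lambda^*$.} The coordinate $r_i$ is discontinuous at $u$ only if $\xi_i\in\Z$, and its limiting values are then $0$ and $1$. In that case neither $\xi_{i-1}$ nor $\xi_{i+1}$ is an integer, since $u\notin\Lambda^*$ and consecutive points form a basis of $\Lambda$. Changing $r_i$ from $0$ to $1$ changes $F$ by
$$\eps_{i-1}(1-2r_{i-1})+\eps_i(1-2r_{i+1}).$$
This is zero, because $s\mapsto1-2\{s\}$ is odd and $1$-periodic on $\R\setminus\Z$, while $\eps_{i-1}\xi_{i-1}+\eps_i\xi_{i+1}\in\Z$ by~\eqref{eq:recurrence}. No two such indices $i$ are adjacent, so these changes can be made independently of one another. Thus $F$ has the same value at every limit of $r$, and $f$ is continuous at $u$.

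A plane with a lattice removed is connected, so $f$ is constant. To find its value, choose $u$ with $0<\abs{\xi_i}<1$ for all $i$. Then $-\lfloor\xi_i\rfloor$ is $0$ if $\xi_i>0$ and $1$ if $\xi_i<0$. By~\eqref{eq:floor}, $f(u)$ is the sum of $\eps_i$ over the segments of $P$ that cross the line $\pro{u}{\cdot}=0$. Counted with these signs, $P$ crosses each half of this line $w(P)$ times.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:loop}]
Let $u$ run through the three non-zero classes of $\frac12\Lambda^*/\Lambda^*$. Since $x_i,x_{i+1}$ is a basis of $\Lambda$, the pair $(r_i,r_{i+1})$ runs through $(\frac12,0)$, $(0,\frac12)$ and $(\frac12,\frac12)$. The three values of $(r_{i+1}-r_i)^2$ add up to $\frac12$, and so do those of $r_i(1-r_i)$. Adding the three instances of~\eqref{eq:identity} gives
\[
\tfrac12\,b(P)+\tfrac12\,b(lP^*)=6\,w(P).\qedhere
\]
\end{proof}

\subsection{Applications}\label{sec:applications}
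The structural result \cite[Proposition~2.3]{KN12} needs only Lemma~\ref{lem:local}.

\begin{cor}
The loop $P$ is $1$-reflexive with respect to $\Lambda$, which has index $l$ in $N$. Unless $P$ lies in a line, the lattice points of the dual loop generate $l\Lambda^*$, which has index $l$ in $M$.
\end{cor}

\begin{proof}
The first claim holds because each pair $x_i,x_{i+1}$ is a basis of $\Lambda$ with determinant $\pm l$. In particular the form $\det/l$ is unimodular on $\Lambda$, so $\rho(\Lambda)=l\Lambda^*$. The lattice points of the dual loop are the $\rho(d_i+kx_i)$ with $k$ an integer between $0$ and $c_i$, and these lie in $\rho(\Lambda)$. They generate it as soon as some $c_i\ne0$, since $x_i,d_i$ is a basis of $\Lambda$. If all $c_i$ vanish, then all $d_i$ are equal and $P$ lies in a line by~\eqref{eq:height}.
\end{proof}

Taken separately, the three instances of~\eqref{eq:identity} split $12$ as $4+4+4$.

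\begin{cor}\label{cor:four}
For each non-zero class $\gamma\in\Lambda/2\Lambda$,
$$\sum_{d_i\in\gamma}\eps_i+\sum_{x_i\in\gamma}c_i=4\,w(P).$$
\end{cor}

\begin{proof}
Choose $u\in\frac12\Lambda^*\setminus\Lambda^*$ integral on $\gamma$. Neither $x_i$ nor $d_i$ lies in $2\Lambda$, so~\eqref{eq:identity} reads $\sum_{d_i\notin\gamma}\eps_i+\sum_{x_i\notin\gamma}c_i=8\,w(P)$. Subtract this from the formula of Theorem~\ref{thm:loop}.
\end{proof}

Polygons of even index are excluded in~\cite[Proposition~1.3]{KN12} using the list of sixteen reflexive polygons, and the case of loops is left open there.

\begin{cor}
If $l$ is even then $w(P)=0$. In particular, every $l$-reflexive polygon has odd index.
\end{cor}

\begin{proof}
As $[N:\Lambda]$ is even, the map $\Lambda/2\Lambda\to N/2N$ kills some non-zero class $\gamma$. This class contains no primitive vector of $N$, hence no $d_i$ and no vertex. Both sums in Corollary~\ref{cor:four} therefore vanish.
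\end{proof}

Degenerate loops of even index do exist: $(1,2),(2,2),(3,2),(2,2)$ is $2$-reflexive.

\section{Examples and remarks}\label{sec:examples}

\subsection{A triangle of index five}
One of the $5$-reflexive triangles in~\cite{KN12} has boundary lattice points
$$(1,0),\ (2,5),\ (-1,0),\ (-4,-5),\ (-7,-10),\ (-3,-5).$$
Here $c=(3,2,0,0,1,0)$, so both lengths equal $6$. For $u=(\frac13,0)$ we have $r=\frac13(1,2,2,2,2,0)$, and~\eqref{eq:identity} reads $\frac23+\frac43=2$.

\subsection{Averaging}
One can also finish by integrating~\eqref{eq:identity} over the torus $\MReal/\Lambda^*$. There $r_i$ and $r_{i+1}$ are independent and uniform on $[0,1]$, so $(r_{i+1}-r_i)^2$ and $r_i(1-r_i)$ both have mean $\frac16$. This gives $\frac16b(P)+\frac16b(lP^*)=2\,w(P)$.

\subsection{Related identities}\label{sec:related}
Nothing in this subsection is used above. For the triangle with $x_1+x_2+x_3=0$ the left-hand side of~\eqref{eq:identity} is $S(3-S)$, where $S=r_1+r_2+r_3$, and the identity says that $S\in\{1,2\}$. This three-term relation for fractional parts is a classical tool in the theory of Dedekind sums~\cite{RG72}. The link between those sums and toric Todd classes is also well known~\cite{Pom93}. B\"ucking, Haase, Schaller and de~Wiljes~\cite{BHSW25} use Dedekind sums to prove a ``number $12$'' identity for LDP-polygons, taking the formula for unimodular fans as an input.

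When $P$ is a polygon, the $x_i$ span the fan of a smooth toric surface with lattice $\Lambda$ and boundary divisors $D_i$. For rational $u$, the divisors $D=\sum_i\lfloor\xi_i\rfloor D_i$ give the summands in Thomsen's decomposition of the Frobenius push-forwards of the structure sheaf~\cite{Tho00}. By~\eqref{eq:floor} and Riemann--Roch, Proposition~\ref{prop:identity} says that $\chi(\mathcal{O}(D))=0$ for $u\notin\Lambda^*$.

\begin{thebibliography}{BHSW25}

\bibitem[BHSW25]{BHSW25}
U.~B\"ucking, C.~Haase, K.~Schaller, and J.-H.~de~Wiljes, \emph{LDP polygons and the number 12 revisited}, Electron. J. Combin. \textbf{32} (2025), no.~3, P3.42.

\bibitem[BOK06]{BOK06}
J.~M.~Burns and D.~O'Keeffe, \emph{Lattice polygons in the plane and the number 12}, Irish Math. Soc. Bull. \textbf{57} (2006), 65--68.

\bibitem[CRS05]{CRS05}
M.~Cencelj, D.~Repov\v{s}, and M.~Skopenkov, \emph{A short proof of the twelve-point theorem}, Math. Notes \textbf{77} (2005); arXiv:0808.1217.

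\bibitem[Dai19]{Dai19}
D.~I.~Dais, \emph{On the twelve-point theorem for $\ell$-reflexive polygons}, Electron. J. Combin. \textbf{26} (2019), no.~4, P4.29.

\bibitem[Ful93]{Ful93}
W.~Fulton, \emph{Introduction to toric varieties}, Ann. of Math. Stud., vol.~131, Princeton University Press, 1993.

\bibitem[HM17]{HM17}
A.~Higashitani and M.~Masuda, \emph{Lattice multi-polygons}, Kyoto J. Math. \textbf{57} (2017); arXiv:1204.0088.

\bibitem[HS02]{HS02}
L.~Hille and H.~Skarke, \emph{Reflexive polytopes in dimension 2 and certain relations in $SL_2(\Z)$}, J. Algebra Appl. \textbf{1} (2002), 159--173.

\bibitem[KN12]{KN12}
A.~M.~Kasprzyk and B.~Nill, \emph{Reflexive polytopes of higher index and the number 12}, Electron. J. Combin. \textbf{19} (2012), no.~3, P9. Statements are numbered as in arXiv:1107.4945.

\bibitem[Pom93]{Pom93}
J.~E.~Pommersheim, \emph{Toric varieties, lattice points and Dedekind sums}, Math. Ann. \textbf{295} (1993), 1--24.

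\bibitem[PRV00]{PRV00}
B.~Poonen and F.~Rodriguez-Villegas, \emph{Lattice polygons and the number 12}, Amer. Math. Monthly \textbf{107} (2000), 238--250.

\bibitem[RG72]{RG72}
H.~Rademacher and E.~Grosswald, \emph{Dedekind sums}, Carus Math. Monogr., vol.~16, Mathematical Association of America, 1972.

\bibitem[Tho00]{Tho00}
J.~F.~Thomsen, \emph{Frobenius direct images of line bundles on toric varieties}, J. Algebra \textbf{226} (2000), 865--874.

\bibitem[\v{Z}iv13]{Ziv13}
R.~T.~\v{Z}ivaljevi\'c, \emph{Rotation number of a unimodular cycle: an elementary approach}, Discrete Math. \textbf{313} (2013); arXiv:1209.4981.

\end{thebibliography}
\end{document}
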